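\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Automorphisms of Hilbert schemes of K3 surfaces]{The automorphisms of the Hilbert schemes of points on an arbitrary projective K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the automorphisms of the Hilbert scheme of $n$ points on a projective K3 surface, for every $n$ and every Picard number. Each non-natural one is given by the jumping locus of a family of stable vector bundles. For every K3 surface of Picard number at least three, we determine up to an absolute constant factor the range of $n$ in which non-natural automorphisms exist.
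\end{abstract}

\maketitle

\section{Introduction}

If $S\subset\IP^3$ is a smooth quartic without lines, residual intersection with secant lines defines an involution of the Hilbert scheme $S^{[2]}$. This example of Beauville~\cite{Be} shows that an isomorphism $S^{[n]}\to T^{[n]}$ between Hilbert schemes of complex K3 surfaces need not be \emph{natural}, that is, of the form $g^{[n]}$ for an isomorphism $g\colon S\to T$. For $S$ of Picard number one, Boissi\`ere, Cattaneo, Nieper-Wisskirchen and Sarti~\cite{BCNS} determined $\Aut(S^{[2]})$ in terms of Pell's equations. Their theorem was extended to all $n$ by Al.~Cattaneo~\cite{Ca} and to birational maps by Beri--Cattaneo~\cite{BC}, still in Picard number one.

In higher Picard number, the Torelli theorem~\cite{Ma} and the work of Bayer--Macr\`i~\cite{BM} present $\Aut(S^{[n]})$ as the stabilizer of a chamber in an infinite hyperplane arrangement. Explicit results have been obtained for particular surfaces by Amerik~\cite{Am}, Oguiso~\cite{Og}, Lee~\cite{Le} and Sarkar~\cite{Sa}.

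Here we treat all projective K3 surfaces and all $n\geq2$. Put $m=n-1$ and, for $A\in\NS(S)$ with $A^2\geq-2$,
$$
\gamma(A)=\min_{k\geq1}\Big(km+\Big\lfloor\frac{A^2+2}{2k}\Big\rfloor\Big).
$$
We call a Mukai vector $(r,H,s)$, with $r,s\geq 1$ and $H$ ample, \emph{admissible} if:
\begin{itemize}
\item[(a)] $H^2=2rs$ and $rm-s=\pm1$, the sign being $+$ if $n=2$;
\item[(b)] $(rm+s)\,H\cdot A\geq 2rs\,\gamma(A)$ for each of the finitely many $A\in\NS(S)$ with $A^2\geq-2$ and $0<H\cdot A<(n+1)H^2$.
\end{itemize}

\begin{theorem}\label{thm:A}
Let $S$ be a projective K3 surface and $n\geq2$.
\begin{enumerate}
\item If $(r,H,s)$ is admissible, the moduli space $M=M_H(r,H,s)$ is a K3 surface parametrizing $\mu$-stable vector bundles. There is a non-natural isomorphism $f_{r,H,s}\colon S^{[n]}\to M^{[n]}$ which sends every $Z$ to a subscheme with support
$$
\{E\in M \mid H^0(S,E\otimes I_Z)\neq0 \text{ and } H^1(S,E\otimes I_Z)\neq 0\}.
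$$
\item If $T$ is a projective K3 surface, every non-natural isomorphism $S^{[n]}\to T^{[n]}$ equals $g^{[n]}\circ f_{r,H,s}$ for a unique admissible vector and a unique isomorphism $g\colon M_H(r,H,s)\to T$.
\end{enumerate}
In particular, $S^{[n]}$ has a non-natural automorphism if and only if $M_H(r,H,s)\cong S$ for some admissible vector.
\end{theorem}

Our second result says for which $n$ this happens. Let $\rho$ be the Picard number of $S$ and $d=|\det\NS(S)|$. Let ${\rm div}(H)$ be the positive generator of $H\cdot\NS(S)$, and put
$$
\nu(S)=\max\Big\{\frac{{\rm div}(H)^2}{H^2}\ \Big|\ H\in\NS(S),\ H^2>0\Big\}.
$$
Equivalently, $1/\nu(S)$ is the smallest positive square of a vector of $\NS(S)^\vee$.

\begin{theorem}\label{thm:B}
There is an absolute constant $C$ such that the following holds for every projective K3 surface $S$ and every $n\geq2$.
\begin{enumerate}
\item If $n>C\,\nu(S)$, then $\Aut(S^{[n]})=\Aut(S)$.
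\item If $\rho\geq3$ and $n<\nu(S)/C$, then $\Aut(S)$ has infinite index in $\Aut(S^{[n]})$.
\item If $\rho=2$ and $d>Cn^4$, then $\Aut(S)$ has infinite index in $\Aut(S^{[n]})$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Fix $n\geq2$. If $\rho\geq2$ and $\NS(S)$ lies outside a finite set of isometry classes, then $\Aut(S)$ has infinite index in $\Aut(S^{[n]})$.
\end{cor}

Thus non-natural automorphisms, which in Picard number one occur only in special degrees, are the rule in every higher Picard number. Assertion (2) is false for $\rho=2$ (see Section~\ref{ss:two}), and we do not know the optimal exponent in (3). For $\rho=3$ the proof of (2) uses Siegel's theorem, so $C$ is not effective.

Theorem~\ref{thm:A} has several antecedents. Isomorphisms of Hilbert schemes induced by Fourier--Mukai transforms were found by Yoshioka~\cite[\S7]{Y1}. Their description by jumping loci appears in~\cite{RRS} for Hilbert squares in degree $12$. Liu~\cite{Li} and Yoshioka~\cite{Y2} lift birational maps to derived equivalences or anti-equivalences in Picard number one, and \cite{Y2} also covers Hilbert schemes of surfaces without $(-2)$-curves; see also \cite[Corollary~1.3]{BM}. Like Yoshioka, we follow rays of stability conditions. We choose them so that they meet no wall at all.

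\section{Preliminary results}

From now on $S$ is a projective K3 surface, $L=\NS(S)$ and $m=n-1\geq1$.

\subsection{Basic facts on $S^{[n]}$}

The algebraic Mukai lattice $N=\IZ\oplus L\oplus\IZ$ has signature $(2,\rho)$ for the pairing
$\pair{(k,A,l)}{(k',A',l')}=A\cdot A'-kl'-k'l$. Put
$$
v=(1,0,-m),\qquad w=(0,0,-1).
$$
We have $\NS(S^{[n]})=L\oplus\IZ\delta$, where $2\delta$ is the class of the exceptional divisor and $\delta^2=-2m$. Mukai's isometry identifies this lattice with $v^\perp\subset N$, in such a way that $H-\eps\delta=(\eps,-H,\eps m)$; see \cite[\S13]{BM}. In particular $\delta=2mw-v$. For $a=(k,-A,l)$ we have
\begin{equation}\label{eq:pair}
\pair av=km-l,\qquad \pair a{H-\eps\delta}=H\cdot A-\eps(km+l).
\end{equation}

A \emph{wall class} is a non-zero $a\in N$ with $a^2\geq-2$ and $|\pair av|\leq m$. Its \emph{wall} is the hyperplane $a^\perp$ of $\NS(S^{[n]})_\IR$. Its orthogonal projection $\bar a$ to $v^\perp$ is non-zero and satisfies
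\begin{equation}\label{eq:bar}
\bar a=A-\frac{km+l}{2m}\,\delta,\qquad \bar a^2\geq-2-\frac m2 .
\end{equation}
We use the following results.
\begin{itemize}
\item[(H1)] The ample cone of $S^{[n]}$ is a connected component of the complement of the walls in the positive cone \cite[Theorem~12.1]{BM}.
\item[(H2)] For an isomorphism $f\colon S^{[n]}\to T^{[n]}$, the isometry $f^*$ of second cohomology groups extends to an isometry of the full Mukai lattices, sending $v_T$ to $\pm v$ \cite[Corollary~9.5]{Ma}. Hence $f^*\delta_T\equiv\pm\delta$ modulo $2m\,\NS(S^{[n]})$.
\item[(H3)] Two distinct prime divisors have non-negative Beauville--Bogomolov product \cite[Proposition~4.2]{Bo}. So do a nef class and an effective class.
\item[(H4)] The nef cone contains a rational polyhedral cone whose translates under $\Aut(S^{[n]})$ cover the ample cone \cite{MY}.
\end{itemize}

\subsection{Basic facts on stability conditions}

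Let $\beta,\omega\in L_\IR$ with $\omega$ ample, and let $\cZ=\pair{e^{\beta+i\omega}}{\cdot}$. Assume that $\cZ(a)\notin\IR_{\leq0}$ for every $a\in N$ of positive rank and square $-2$. Bridgeland~\cite[\S\S6, 11]{Br} constructs a stability condition $\sigma_{\beta,\omega}$ on $D^b(S)$ with central charge $\cZ$, depending continuously on $(\beta,\omega)$. Its heart contains $E$ or $E[1]$ for each $\mu_\omega$-stable torsion-free sheaf $E$, according to whether ${\rm Im}\,\cZ(E)$ is positive or not. Moreover:
\begin{itemize}
\item[(S1)] Mukai vectors of stable objects have square at least $-2$. Stability of a given object is an open condition and semistability is a closed one \cite[\S\S5, 9]{Br}.
\item[(S2)] For rational $\beta,\omega$, an object of positive rank with ${\rm Im}\,\cZ>0$ is $\sigma_{\beta,t\omega}$-semistable for all $t\gg0$ if and only if it is a shift of a $(\beta,\omega)$-twisted Gieseker semistable sheaf \cite[Proposition~14.2]{Br}.
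\item[(S3)] The derived dual exchanges $\sigma_{\beta,\omega}$-(semi)stable and $\sigma_{-\beta,\omega}$-(semi)stable objects \cite[\S2]{BM}.
\item[(S4)] Suppose that an equivalence $D^b(S)\to D^b(T)$ takes $\sigma_{\beta,\omega}$ to a stability condition for which all skyscraper sheaves are stable of the same phase. Then this stability condition is some $\sigma_{\beta',\omega'}$, up to the action of $\widetilde{\rm GL}{}_2^+(\IR)$ \cite[\S10]{Br}.
\end{itemize}

\section{The ample cone of $S^{[n]}$}

\begin{lemma}\label{lem:nef}
Let $H\in L_\IR$ and $\eps\in\IR$.
\begin{enumerate}
\item If $H-\eps\delta$ is nef, then $\eps\geq0$ and $H$ is nef on $S$. If moreover $\eps>0$, then $H$ is ample on $S$ and $H-\eta\delta$ is ample for $0<\eta<\eps$.
\item Let $H$ be ample, $\eps>0$ and $H^2\geq2m\eps^2$. Then $H-\eps\delta$ is nef if and only if $H\cdot A\geq\eps\gamma(A)$ for all $A\in L$ with $A^2\geq-2$ and $H\cdot A>0$.
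\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\eps\geq0$ by (H3). Moving one point along a curve $\Gamma\subset S$, with $n-1$ distinct points fixed outside $\Gamma$, gives $H\cdot\Gamma\geq0$. Let $\eps>0$, so that $H^2>0$. If $H$ were not ample, it would vanish on a smooth rational curve $\Gamma$, and $H-\eps\delta$ would be negative on $\Gamma^{[n]}\cong\IP^n$. So $H$ is ample. Then $H-\eta\delta$ is ample for small $\eta>0$, and for all $0<\eta<\eps$ by convexity.

(2) Fix $A\in L$ and an integer $Y>0$, and consider $a=(k,-A,Y-km)$. The condition $|\pair av|\leq m$ says that $k$ is an integer nearest to $Y/2m$, that is, an integer maximizing $k(Y-km)$. The condition $a^2\geq-2$ reads $k(Y-km)\leq A^2/2+1$. So a wall class of this form exists if and only if the last inequality holds for every integer $k$, which means that $A^2\geq-2$ and $Y\leq\gamma(A)$. By (H1) and \eqref{eq:pair}, $H-\eps\delta$ fails to be nef exactly when $0<H\cdot A<\eps Y$ for such a pair $(A,Y)$.
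\end{proof}

For a vector $(r,H,s)$ satisfying (a), with $H$ ample, we put
$$
\kappa=rm-s\in\{\pm1\},\qquad q=rm+s,\qquad \eps_0=H^2/q .
$$
Then $q^2-2mH^2=1$ and $q\geq3$.

\begin{lemma}\label{lem:adm}
Condition {\rm(b)} holds if and only if $H-\eps_0\delta$ is nef.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nef} it suffices to show that $0<H\cdot A<\eps_0\gamma(A)$ implies $H\cdot A<(m+2)H^2$. Put $Y=\gamma(A)$. The Hodge index theorem gives
$$
Y^2>(2mH^2+1)\Big(\frac{H\cdot A}{H^2}\Big)^2\geq 2mA^2+\Big(\frac{H\cdot A}{H^2}\Big)^2 .
$$
The pair $(A,Y)$ comes from a wall class, so $Y^2-2mA^2\leq m^2+4m<(m+2)^2$ by~\eqref{eq:bar}.
\end{proof}

\begin{prop}\label{prop:nec}
Let $f\colon S^{[n]}\to T^{[n]}$ be an isomorphism and $\delta'=f^*\delta_T$. If $\delta'=\delta$, then $f$ is natural. Otherwise $\delta'=2mH-q\delta$ for a unique admissible vector $(r,H,s)$.
\end{prop}

\begin{proof}
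The first assertion is the argument of \cite{BS}. If $\delta'=\delta$, then $f^*$ restricts to a Hodge isometry $H^2(T,\IZ)\to H^2(S,\IZ)$, which identifies the nef cones by Lemma~\ref{lem:nef}. It is thus induced by an isomorphism $g$, and $f=g^{[n]}$ because $\Aut(S^{[n]})$ acts faithfully on $H^2$ \cite[Proposition~10]{Be}.

Let $\delta'\neq\delta$. By (H2), $\delta'=2mH-q\delta$ with $H\in L$ and $q\equiv\pm1\pmod{2m}$. By (H3), $q\geq1$. From $\delta'^2=-2m$ we get $q^2-2mH^2=1$, so $H^2\geq0$. Also $H\neq0$, since $-2\delta$ is not effective. Hence $H\cdot A_0>0$ for an ample class $A_0$ on $S$, again by (H3).

Lemma~\ref{lem:nef}(1), applied to $S$ and to $T$, shows that the orthogonal projections $\pi$ onto $\delta^\perp$ and $\pi'$ onto $\delta'^\perp$ both preserve the nef cone. For $A\in L_\IR$ we have
\begin{equation}\label{eq:proj}
\pi'(A)=\big(A+2m(A\cdot H)H\big)-q(A\cdot H)\,\delta .
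\end{equation}
Suppose that $q=1$, so that $H^2=0$. Lemma~\ref{lem:nef}, applied to the nef class $\pi'(A_0)$ and tested against $H$, gives $A_0\cdot H\geq(A_0\cdot H)\gamma(H)$. This is false because $\gamma(H)\geq2$. So $q\geq3$, and there are unique integers $r,s\geq1$ with $q=rm+s$ such that (a) holds.

By \eqref{eq:proj}, the classes
$$
(\pi\pi')^j(A_0)=A_0+2m(A_0\cdot H)(1+q^2+\dots+q^{2j-2})H
$$
are nef. Letting $j\to\infty$, we see that $H$ is nef. Then $\pi'(H)=q^2(H-\eps_0\delta)$ is nef too. Thus $H$ is ample by Lemma~\ref{lem:nef}, and (b) holds by Lemma~\ref{lem:adm}.
\end{proof}

\section{The isomorphisms defined by stable bundles}

\subsection{Rays without walls}

Let $H\in L$ be ample and let $\eps>0$ be a rational number such that $H-\eps\delta$ is ample. For $\tau\geq0$ define
$$
\beta=-\frac{2m\eps}{H^2}H,\qquad \omega=\alpha H\ \ (\alpha>0),\qquad \beta^2+\omega^2=2(m+\tau).
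$$
This is possible because $H^2>2m\eps^2$. The real and imaginary parts of $e^{\beta+i\omega}$ span the same plane as $(1,0,-m-\tau)$ and $(0,H,-2m\eps)$. For $\tau=0$ this is the plane spanned by $v$ and $H-\eps\delta$.

For $a=(k,-A,l)$ we have ${\rm Im}\,\cZ(a)=\alpha(2m\eps k-H\cdot A)$. When this vanishes, $\cZ(a)=k(m+\tau)-l$, and $A^2<2mk^2$ if $k\neq0$ by the Hodge index theorem. Hence a real vector $b=(u,-A,l)$ in the kernel of $\cZ$ has $H\cdot A=2m\eps u$ and $l=u(m+\tau)$, and satisfies
\begin{equation}\label{eq:ker}
\begin{gathered}
\pair bv=-u\tau,\qquad \pair b{H-\eta\delta}=u\big(2m(\eps-\eta)-\eta\tau\big),\\
b^2<-2u^2\tau\quad\text{if }u\neq0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ideal}
The stability condition $\sigma(H,\eps,\tau):=\sigma_{\beta,\omega}$ exists for all $\tau\geq0$. Its semistable objects of class $v$ are stable, and up to shift they are exactly the sheaves $I_Z$ with $Z\in S^{[n]}$.
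\end{lemma}

\begin{proof}
Let $a=(k,-A,l)\in N$ with $k\geq1$, $a^2=-2$ and $\cZ(a)\in\IR_{\leq0}$. Then $l\geq k(m+\tau)$ and $2kl-2=A^2<2mk^2$, so $l=km$. Thus $a$ is a wall class orthogonal to the ample class $H-\eps\delta$, which is impossible. This proves existence.

Suppose that an object of class $v$ is strictly semistable. Let $a$ be the class of a stable factor and $k$ its rank. We have $a=\lambda v+b$ with $0<\lambda<1$ and $\cZ(b)=0$. The rank $u=k-\lambda$ of $b$ is non-zero, and $\pair av=2m\lambda-u\tau$. If $u<0$ this is positive. If $u>0$, then $k\geq1$ and \eqref{eq:ker} gives
$$
-2\leq a^2<2m\lambda^2-2ku\tau .
$$
So $u\tau<1+m\lambda^2$ and $\pair av>-1$. The integers $\pair av$ attached to the factors are therefore non-negative. Their sum is $2m$, so some factor $a$ is a wall class. By \eqref{eq:ker} it is orthogonal to $H-\eta\delta$ for $\eta=2m\eps/(2m+\tau)\in(0,\eps]$. This class is ample, a contradiction.

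By (S1) the set of stable objects of class $v$ does not depend on $\tau$, and (S2) identifies it.
\end{proof}

For the rest of this section $(r,H,s)$ is admissible, so $H-\eta\delta$ is ample for $0<\eta<\eps_0$. Since $\gcd(r,s)=1$, Gieseker semistable sheaves with this Mukai vector are stable. Therefore $M=M_H(r,H,s)$ is a projective K3 surface, it is a fine moduli space, and a universal sheaf induces a derived equivalence (see \cite{Mu} and \cite[\S10.3]{Hu}).

\begin{lemma}\label{lem:bundle}
Every $E\in M$ is locally free and $\mu$-stable.
\end{lemma}

\begin{proof}
Let $Q$ be the double dual of a $\mu$-stable torsion-free quotient of $E$ of the same slope. Write $v(Q)=\lambda(r,H,s)+(0,A,e)$ with $0<\lambda\leq1$ and $H\cdot A=0$. If the lemma fails for $E$, then $e>0$: for a proper quotient this follows from Gieseker stability, and otherwise $e$ is the length of $Q/E$. From $-2\leq v(Q)^2\leq-2\lambda re$ we get $e\leq1$.

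Let $a=v(Q^\vee)$. The integer $\pair av=\kappa\lambda-e$ is zero if $\kappa=1$. If $\kappa=-1$, its absolute value is at most $2\leq m$. So $a$ is a wall class. But $\pair a{H-\eta\delta}=\lambda(H^2-\eta q)-\eta e$ vanishes for some $\eta\in(0,\eps_0)$, a contradiction.
\end{proof}

Put $w'=\kappa(r,-H,s)$. Then
$$
w'^2=0,\qquad \pair{w'}v=1,\qquad \pair{w'}{H-\eta\delta}=\kappa q(\eps_0-\eta).
$$

\begin{lemma}\label{lem:points}
For rational $\eps<\eps_0$ close to $\eps_0$ and all $\tau\geq0$, the bundles $E^\vee$, $E\in M$, are $\sigma(H,\eps,\tau)$-stable of the same phase.
\end{lemma}

\begin{proof}
We have ${\rm Im}\,\cZ(w')=2\alpha r\kappa(m\eps-s)$. This is positive for $\eps$ close to $\eps_0$, because $m\eps_0-s=\kappa s/q$. Let $F=E^\vee$ if $\kappa=1$ and $F=E^\vee[1]$ if $\kappa=-1$. These objects have class $w'$ and lie in the heart. They are semistable for $\tau\gg0$ by Lemma~\ref{lem:bundle} and (S2), together with (S3) if $\kappa=-1$. By (S1) it suffices to exclude strictly semistable objects of class $w'$.

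Since $w'^2=0$, such an object has a stable factor whose class $a$ satisfies $\pair a{w'}\leq0$. Write $a=\lambda w'+b$ with $0<\lambda<1$ and $\cZ(b)=0$, and let $u$ be the rank of $b$. As $\pair av=\lambda-u\tau$ is an integer, $u\tau\neq0$. We compute
$$
\pair a{w'}=\pair b{w'}=-\kappa u\,(q-2m\eps+r\tau),
$$
where $q-2m\eps>q-2m\eps_0=1/q$. Hence $\kappa u>0$, and the rank $k=u+\kappa\lambda r$ of $a$ is a non-zero integer. By \eqref{eq:ker},
$$
-2\leq a^2=b^2+2\lambda\pair b{w'}<-2|u|\tau(|u|+\lambda r)=-2|u|\tau|k| .
$$
So $|u|\tau<1$ and $\pair av\in\{0,1\}$. Thus $a$ is a wall class. Now $\pair a{H-\eta\delta}$ equals $2m\eps u+\kappa\lambda H^2$ at $\eta=0$, which has the sign of $\kappa$. At $\eta=\eps_0$ it equals $u(2m(\eps-\eps_0)-\eps_0\tau)$, which has the opposite sign. So the wall of $a$ contains an ample class, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

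Let $\Phi\colon D^b(S)\to D^b(M)$ be the equivalence whose kernel is a universal bundle. It sends $E^\vee$ to $\cO_{[E]}[-2]$, so $\Phi(w')=-\kappa w_M$. The derived fibre of $\Phi(I_Z)$ at $[E]$ is $H^*(S,E\otimes I_Z)$, of Euler characteristic $r+s-rn=-\kappa$. After twisting the universal bundle by a line bundle on $M$, we may assume that $\Phi(v)=-\kappa v_M$.

The rational space spanned by $(1,0,0)$, $(0,H,0)$, $(0,0,1)$ contains $v$ and $w'$. Its image is therefore spanned by $(1,0,0)$, $(0,H',0)$, $(0,0,1)$ for some $H'\in\NS(M)$. For $0<\eps\leq\eps_0$, the class $\Phi(H-\eps\delta)$ has positive square, so it is proportional to $H'-\eps'\delta_M$ for a unique $\eps'$. This number depends continuously on $\eps$ and is rational if $\eps$ is. Pairing with $w_M$ shows that it vanishes exactly for $\eps=\eps_0$.

Take $\eps<\eps_0$ rational and close to $\eps_0$. By Lemma~\ref{lem:points} and (S4), $\Phi$ takes $\sigma(H,\eps,0)$ to some $\sigma_{\beta',\omega'}$, up to the action of $\widetilde{\rm GL}{}_2^+(\IR)$. The real and imaginary parts of $e^{\beta'+i\omega'}$ span the same plane as $v_M$ and $H'-\eps'\delta_M$, and this plane determines $(\beta',\pm\omega')$. Hence $\omega'$ is proportional to $H'$, and we choose the sign of $H'$ so that it is ample. For $\eps$ close enough to $\eps_0$, the class $H'-|\eps'|\delta_M$ is then ample. The stability condition $\sigma(H',|\eps'|,0)$ on $M$ is $\sigma_{\beta',\omega'}$ if $\eps'>0$ and $\sigma_{-\beta',\omega'}$ if $\eps'<0$.

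By Lemma~\ref{lem:ideal} on $S$, the objects $\Phi(I_Z)$ are $\sigma_{\beta',\omega'}$-stable of the same phase. By the same lemma on $M$ and by (S3), either all of them or all of their derived duals are ideal sheaves $I_{Z'}$, up to a shift independent of $Z$. Transforming the universal ideal sheaf thus gives a flat family of ideal sheaves on $M$, hence a morphism
$$
f=f_{r,H,s}\colon S^{[n]}\to M^{[n]},\qquad Z\mapsto Z'.
$$
It is injective since $\Phi$ is an equivalence. Both varieties are smooth and projective of dimension $2n$, so $f$ is an isomorphism.

A point lies outside $Z'$ if and only if the derived fibre of $I_{Z'}$, or equivalently of its derived dual, has total dimension one there. Now $H^2(E\otimes I_Z)=H^2(E)=0$ by stability, and $\chi(E\otimes I_Z)=\pm1$. This gives the stated description of the support of $Z'$.

Mukai's isometry is defined by the universal family, so it is compatible with $\Phi$ and, up to sign, with shifts and duals. Hence
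$$
f^*\delta_M=\pm(2mw'-v)=\pm(2mH-q\delta).
$$
Pairing with the nef class $H$ shows that $f^*\delta_M=2mH-q\delta$. In particular $f$ is not natural, and (1) is proved.

Let $f'\colon S^{[n]}\to T^{[n]}$ be non-natural. By Proposition~\ref{prop:nec}, there is a unique admissible vector such that $f'^*\delta_T=f_{r,H,s}^*\delta_M$, and $f'\circ f_{r,H,s}^{-1}$ is then natural. Since $g^{[n]}$ determines $g$, this proves (2). \qed

\section{Three lemmas on hyperbolic lattices}

For a real quadratic space $V$ of signature $(1,*)$, let $\IH(V)$ be a component of $\{x^2=1\}$, with its hyperbolic metric. Each $x\in\IH(V)$ defines a Euclidean norm by
$$
\|a\|_x^2=2(a\cdot x)^2-a^2 .
$$
We have $|a\cdot a'|\leq\|a\|_x\|a'\|_x$, and $\|a\|_{x'}\geq e^{-t}\|a\|_x$ if $x$ and $x'$ are at distance $t$. For a lattice $\Lambda\subset V$, let $\ell_x(\Lambda)$ be the smallest norm of a non-zero vector. If the form is $\IQ$-valued on $\Lambda$, let $\mu(\Lambda)$ be the smallest positive square of a vector of $\Lambda^\vee$. Thus $\mu(L)=1/\nu(S)$.

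\subsection{A one-sided transference inequality}

\begin{lemma}\label{lem:transfer}
Let $\Lambda\subset V$ be a $\IQ$-valued lattice of rank $\rho$ and $x\in\IH(V)$. There is a non-zero $A\in\Lambda$ with $A^2\geq0$ and $(A\cdot x)^2\leq C_\rho/\mu(\Lambda)$, where $C_\rho$ depends only on $\rho$.
\end{lemma}

\begin{proof}
We use induction on $\rho$, starting with $C_1=1$. Put $\mu=\mu(\Lambda)$, and let $h$ be the minimum of $|A\cdot x|$ over the non-zero $A\in\Lambda$ with $A^2\geq0$. For the norm $\|\cdot\|=\|\cdot\|_x$, the ball of centre $hx/2$ and radius $h/3$ contains no point of $\Lambda$. The covering radius of a Euclidean lattice times the minimal length in its dual is at most $\rho/2$ \cite{Ba}. Hence there is a non-zero $B\in\Lambda^\vee$ with $\|B\|\leq3\rho/(2h)$. We bound $\mu h^2$ according to the sign of $B^2$.

If $B^2>0$, then $\mu\leq\|B\|^2$.

If $B^2=0$, let $fB$ be primitive in $\Lambda$, with $f>0$. Then $h\leq f\|B\|$. Choose $B'\in\Lambda^\vee$ with $B\cdot B'=1/f$. The values $(B'+jB)^2=B'^2+2j/f$, $j\in\IZ$, show that $\mu\leq2/f\leq2\|B\|/h$.

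If $B^2=-\theta^2$ with $\theta>0$, let $\Lambda_1=\Lambda\cap B^\perp$ and $\mu_1=\mu(\Lambda_1)$. The projection of $x$ to $B^\perp$ has square $1+(B\cdot x)^2/\theta^2\leq\|B\|^2/\theta^2$. By induction,
$$
h^2\leq C_{\rho-1}\|B\|^2/(\theta^2\mu_1).
$$
A suitable multiple of a vector of square $\mu_1$ in $\Lambda_1^\vee$ has square $y^2$ with $\theta<y\leq\theta+\sqrt{\mu_1}$. Since $\Lambda^\vee$ projects onto $\Lambda_1^\vee$, this multiple has lifts in $\Lambda^\vee$ of square $y^2-\theta^2t^2$ for all $t$ in some coset of $\IZ$. Choosing $y-\theta\leq\theta t<y$, we get
$$
\mu\leq2\theta y\leq2\theta^2+2\theta\sqrt{\mu_1}\leq2\|B\|^2+2\sqrt{C_{\rho-1}}\,\|B\|/h .
$$
In all three cases $\mu h^2$ is bounded in terms of $\rho$.
\end{proof}

\subsection{Orthogonal complements without short vectors}

\begin{lemma}\label{lem:genus}
For $\rho\geq3$ and $R>0$ there is a constant $R'$ with the following property. Every even lattice $L$ of signature $(1,\rho-1)$ has a vector $B\in L^\vee$ with $0<B^2\leq R'\mu(L)$ such that $A^2\leq-R^2$ for all non-zero $A\in L\cap B^\perp$.
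\end{lemma}

\begin{proof}
Call a finite-adelic isometry \emph{spinorial} if it lies in the image of the adelic spin group. By Eichler's theorem \cite[104:5]{OM}, $gL\cong L$ for spinorial $g$, because $L$ is indefinite of rank at least three. So we may replace $L$ by $gL$.

We claim that there is an integer $\Delta$ such that, for every even negative definite lattice $W$ of rank $\rho-1$ with $|\det W|\geq\Delta$, some spinorial transform $gW$ has no non-zero vector of square greater than $-R^2$. There is nothing to prove if the content of the form is at least $R^2$, so it suffices to treat primitive forms.

If $\rho\geq4$, we use \cite[Theorem~3.1]{EMMV}: the spinor genera of pairwise inequivalent primitive definite forms of a fixed rank at least three equidistribute in the space of lattices up to scaling. All but finitely many of them therefore meet a fixed compact set. On this set the minimum is at least a constant times $|\det W|^{1/(\rho-1)}$, which proves the claim.

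If $\rho=3$, then $W$ is similar to an invertible ideal of an imaginary quadratic order $\cO$. For an idele $z$, the isometry $(z/\bar z)^2$ is spinorial and multiplies the ideal class by $[z]^4$. We thus obtain at least $|\Pic(\cO)|/|\Pic(\cO)[2]|^2$ classes. By Siegel's theorem~\cite{Si} and genus theory, this number tends to infinity with the discriminant. On the other hand, the number of reduced forms of given discriminant with minimum less than $R^2$ is bounded in terms of $R$. The claim follows.

Now let $B\in L^\vee$ have square $\mu(L)$ and let $W=L\cap B^\perp$. As $B$ is primitive, $|\det W|=|\det L|\,B^2$. If $|\det W|\geq\Delta$, extend the isometry $g$ of the claim by $gB=B$. Then $B\in(gL)^\vee$ and $gL\cap B^\perp=gW$, so we are done.

Otherwise, fix a prime $p\equiv1\pmod{8\,\Delta!}$ depending only on $\Delta$. Then $W\otimes\IZ_p$ is unimodular and contains a primitive isotropic vector $e$, and $L^\vee\otimes\IZ_p=(W\otimes\IZ_p)\oplus\IZ_pB$. With $y=B/(pB^2)$, the Eichler transvection
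$$
g(a)=a+(a\cdot e)y-(a\cdot y)e-\tfrac12y^2(a\cdot e)e
$$
of $L\otimes\IQ_p$, extended by the identity at the other primes, is spinorial. It sends the primitive vector $pB+e$ to $pB$. So $pB$ is primitive in $(gL)^\vee$, and $|\det(gL\cap B^\perp)|=p^2|\det W|\geq\Delta$. The previous argument applies to $gL$ and $pB$, and we can take $R'=p^2$.
\end{proof}

\subsection{Geodesic rays without short vectors}

The use of covolumes of sublattices in the next proof is borrowed from homogeneous dynamics; compare \cite[\S5]{EMM}.

\begin{lemma}\label{lem:rays}
Let $V'$ have signature $(1,D-1)$, let $\Lambda\subset V'$ be a lattice, and let $V\subset V'$ be a subspace of signature $(1,*)$ and dimension at least three. From each $x_0\in\IH(V)$ start uncountably many geodesic rays of $\IH(V)$ along which $\ell_x(\Lambda)\geq c_D\,\ell_{x_0}(\Lambda)$. Here $c_D>0$ depends only on $D$.
\end{lemma}

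\begin{proof}
We may assume that $\dim V=3$. For the norms $\|\cdot\|_x$, $x\in\IH(V)$, we have $\bigwedge^2V\cong V$. So each $\bigwedge^iV'$ is an orthogonal sum of copies of $V$ and of a space whose norm does not depend on $x$.

Let $e$ be a unit tangent vector at $x$ and let $x'$ be the point at distance $t$ in the direction $e$. For $a\in V$ we have $\|a\|_{x'}\geq e^t|a\cdot(x+e)|/\sqrt2$. If $a\neq0$, then $a\cdot(x+e)$ vanishes for at most two directions. By compactness, every $t$ which is large enough in terms of $D$ has the following property.
\begin{itemize}
\item[$(*)$] Given $x$, one element $\xi_i\in\bigwedge^iV'$ for each $i$, and an arc of directions at $x$ of length $\pi/3$, there is a direction in this arc such that $\|\xi_i\|_{x'}\geq\|\xi_i\|_x$ for all $i$.
\end{itemize}
Fix such a large $t$, and put $\phi_i=(\ell_{x_0}(\Lambda)/\sqrt D)^i\exp(-ti(D-i))$. Call $x$ \emph{good} if, for all $i$, every subgroup $\Gamma\subset\Lambda$ of rank $i$ has covolume $\|\Gamma\|_x\geq\phi_i$. The point $x_0$ is good by Minkowski's theorem.

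At a good point $x$, there is at most one primitive subgroup of rank $i$ with covolume less than $e^t\phi_i$. Indeed, two such subgroups, meeting in rank $i-k<i$, would give
$$
e^{2tk^2}\phi_i^2=\phi_{i-k}\phi_{i+k}\leq\|\Gamma\cap\Gamma'\|_x\|\Gamma+\Gamma'\|_x\leq\|\Gamma\|_x\|\Gamma'\|_x<e^{2t}\phi_i^2 .
$$
Apply $(*)$ to these exceptional subgroups. All other covolumes decrease by a factor at most $e^t$, so $x'$ is good.

Thus every arc of length $\pi/3$ at a good point leads to a good point at distance $t$. Starting from $x_0$, we construct a trivalent tree of good points, with edges of length $t$ meeting at angles at least $\pi/3$. Since $t$ is large, this tree is quasi-isometrically embedded in $\IH(V)$, with constants depending only on $D$. Its ends give uncountably many geodesic rays from $x_0$, which stay at uniformly bounded distance from good points. At a good point $\ell_x(\Lambda)\geq\phi_1$, and the lemma follows.
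\end{proof}

\section{The automorphism group of $S^{[n]}$}

\subsection{Nef isotropic classes}

\begin{prop}\label{prop:cone}
If $\Aut(S)$ has finite index in $\Aut(S^{[n]})$, then every nef isotropic ray not contained in $\delta^\perp$ is rational. In particular there are only countably many such rays.
\end{prop}

\begin{proof}
By (H4) there is a cone $\Pi$, spanned by finitely many non-zero integral nef classes $A_i-\eps_i\delta$, whose $\Aut(S)$-translates cover the ample cone. Let $H-\eps\delta$ be nef and isotropic with $\eps\neq0$. By Lemma~\ref{lem:nef}, $H$ is ample, and for $0<\eta<\eps$ we have $H-\eta\delta\in g_\eta\Pi$ for some $g_\eta\in O(L)$ induced by $\Aut(S)$.

Write $g_\eta^{-1}H=\sum t_iA_i$ with $t_i\geq0$. Then $H^2=\sum t_i\,H\cdot g_\eta A_i$. The $H$-degree of non-zero integral nef classes has a positive lower bound, so the $t_i$ are bounded independently of $\eta$. As $O(L)$ acts properly discontinuously on the positive cone, only finitely many $g_\eta$ occur. Hence $H-\eps\delta$ lies in a translate of $\Pi$. Being isotropic, it spans an extremal ray of this translate, and this ray is rational.
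\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Since $\rho\leq20$, the constants may depend on $\rho$.

\medskip
\noindent\emph{Proof of {\rm(1)}.}
If $S^{[n]}$ has a non-natural automorphism, there is an admissible vector $(r,H,s)$. Put $x=H/\sqrt{H^2}$. Since $\gamma\geq m$, Lemmas~\ref{lem:nef} and~\ref{lem:adm} give
\begin{equation}\label{eq:height}
(A\cdot x)^2\geq\frac{m^2\eps_0^2}{H^2}=\frac m2\Big(1-\frac1{q^2}\Big)\geq\frac{4m}9
\end{equation}
for all non-zero $A\in L$ with $A^2\geq-2$. By Lemma~\ref{lem:transfer}, $4m/9\leq C_\rho\,\nu(S)$.

\medskip
\noindent\emph{Proof of {\rm(2)}.}
Fix an integer $R\geq2$ with $c_{\rho+1}R>\sqrt2$. Let $B$ be $R^2$ times the vector given by Lemma~\ref{lem:genus}, and put $c=B^2$. If $n<\nu(S)/(4R^4R')$, then
\begin{equation}\label{eq:B}
\begin{gathered}
0<mc\leq\tfrac14,\qquad B\cdot L\subset R^2\IZ,\\
A^2\leq-R^2\quad\text{for all non-zero }A\in L\cap B^\perp .
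\end{gathered}
\end{equation}
No root is orthogonal to $B$. After applying a sign and an element of the Weyl group, we may assume that $B$ is ample.

\smallskip
\emph{Step 1: the class $B-c\delta$ is ample.}
Its square $c(1-2mc)$ is positive. Suppose that a wall class $a=(k,-A,l)$ is orthogonal to $B-\eps\delta$ with $0<\eps\leq c$. Then $A\cdot B=\eps Y$, where $Y=km+l$. We have $A\cdot B\neq0$, since otherwise the wall would contain $B-\eta\delta$ for all $\eta$. By \eqref{eq:B},
$$
\bar a^2=A^2-\frac{Y^2}{2m}\leq\frac{(A\cdot B)^2}{c}\Big(1-\frac1{2mc}\Big)\leq-\frac{R^4}c\leq-4mR^4 .
$$
This contradicts \eqref{eq:bar}.

\smallskip
\emph{Step 2: a hyperplane which meets few walls.}
Let $b=(0,B,-1)\in N^\vee$. We have $b^2=c$ and $\pair bv=1$, so $v$ and $b$ span a plane of signature $(1,1)$. Put
$$
V'=b^\perp\subset N_\IR,\qquad V=v^\perp\cap b^\perp,\qquad \Lambda=N\cap V'.
$$
The signatures of $V'$ and $V$ are $(1,\rho)$ and $(1,\rho-1)$. By \eqref{eq:pair}, $V$ contains $B-c\delta$. Let $x_0\in\IH(V)$ be the corresponding ample point.

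We claim that if $x\in\IH(V)$ lies on a wall, then there is a non-zero $a\in\Lambda$ with
\begin{equation}\label{eq:short}
\pair ax=0,\qquad \|a\|_x^2\leq2 .
\end{equation}
Let $a$ be a wall class orthogonal to $x$, and put $i=\pair av$ and $j=\pair ab$. The component of $a$ in $V$ has non-positive square. So its component in the plane $\IR v+\IR b$, whose square is $(ci^2-2ij+2mj^2)/(2mc-1)$, has square at least $-2$. This gives
$$
ci^2+2j(mj-i)\leq2(1-2mc)<2 .
$$
Since $|i|\leq m$, the integer $j(mj-i)$ is non-negative, so it is zero. The vector $a-jv$ therefore has square $a^2\geq-2$. It is non-zero, lies in $\Lambda$ and is orthogonal to $x$. It satisfies \eqref{eq:short}.

\smallskip
\emph{Step 3: an ample point $x_1\in\IH(V)$ with $\ell_{x_1}(\Lambda)\geq R$.}
The vectors of $\Lambda$ are the $a=(A\cdot B,-A,l)$ with $A\in L$ and $l\in\IZ$. In particular $w\in\Lambda$. We have $\|w\|_x^2=2\pair wx^2$, which equals $2c/(1-2mc)\in(0,1]$ at $x_0$ and is unbounded on $\IH(V)$. Choose a path in $\IH(V)$ from $x_0$ to a point $x_1$, along which $\|w\|_x\leq R$, with equality at $x_1$. At each point $x$ of the path:
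\begin{itemize}
\item if $A\cdot B\neq0$, then $\|a\|_x\geq|\pair aw|/\|w\|_x\geq|A\cdot B|/R\geq R$;
\item if $A\cdot B=0$ and $A\neq0$, then $\|a\|_x^2\geq-a^2=-A^2\geq R^2$;
\item if $A=0$ and $a\neq0$, then $a$ is a multiple of the isotropic vector $w$, so it is not orthogonal to $x$.
\end{itemize}
By Step 2 the path meets no wall. So $x_1$ is ample, and $\ell_{x_1}(\Lambda)\geq R$.

\smallskip
\emph{Step 4: conclusion.}
Since $\dim V=\rho\geq3$, Lemma~\ref{lem:rays} gives uncountably many geodesic rays from $x_1$ along which $\ell_x(\Lambda)>\sqrt2$. By Step 2 they meet no wall, so their endpoints are nef isotropic rays in $V$. An endpoint orthogonal to $\delta=2mw-v$ would be orthogonal to $w$. It would then be proportional to $w$, since both are isotropic in $V'$. This is impossible because $\pair wv=1$. By Proposition~\ref{prop:cone} the index is infinite.

\medskip
\noindent\emph{Proof of {\rm(3)}.}
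Fix $R\geq2$ with $c_3R\geq2$. We first find a primitive $H\in L$ with
\begin{equation}\label{eq:H}
4R^4m^3\leq H^2\leq d/(R^2m).
\end{equation}
By a theorem of Blaney~\cite{Bl}, a non-degenerate indefinite form of rank $\rho$ takes a positive value at most $C'_\rho|\det|^{1/\rho}$ at an integral vector, with $C'_\rho$ depending only on $\rho$. So $L$ has a basis $(e_1,e_2)$ with $0<e_1^2\leq C'_2\sqrt d$. Put $P=\max(4R^4m^3,\sqrt d)$. Choose $H=ke_1+e_2$ such that
$$
0<H\cdot e_1-\sqrt{d+Pe_1^2}\leq e_1^2 .
$$
From $e_1^2H^2=(H\cdot e_1)^2-d$ we get $P<H^2\leq P+2\sqrt{d+Pe_1^2}+e_1^2\leq C''P$, with $C''$ absolute. This gives \eqref{eq:H} as soon as $d/m^4$ exceeds an absolute constant.

For $A\in L\setminus\IZ H$, the component of $A$ orthogonal to $H$ has square at most $-d/H^2\leq-R^2m$. As before we may assume that $H$ is ample. Let $V=\NS(S^{[n]})_\IR$ and $\Lambda=L\oplus\IZ\frac{\delta}{2m}$. By \eqref{eq:bar}, a point $x\in\IH(V)$ on a wall is orthogonal to a non-zero $\bar a\in\Lambda$ with $\|\bar a\|_x<2\sqrt m$. Consider the points
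$$
x_t=\cosh t\,\frac H{\sqrt{H^2}}-\sinh t\,\frac\delta{\sqrt{2m}},\qquad 0<t\leq t_1=\log(2Rm).
$$
A vector of $\Lambda$ whose $L$-component is not in $\IZ H$ has norm at least $R\sqrt m$ at $x_t$. If this component is a non-zero multiple of $H$, the norm is at least $e^{-t}\sqrt{H^2}\geq R\sqrt m$. Finally $\delta$ is not orthogonal to $x_t$, and $\|\delta/2m\|_{x_{t_1}}^2=\cosh(2t_1)/2m\geq R^2m$.

Hence $x_{t_1}$ is ample and $\ell_{x_{t_1}}(\Lambda)\geq R\sqrt m$. Lemma~\ref{lem:rays}, with $V'=V$, gives uncountably many geodesic rays in the ample cone. At most two of their endpoints lie in $\delta^\perp$, and Proposition~\ref{prop:cone} applies. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Blaney's theorem applied to $L^\vee$ gives $\nu(S)\geq d^{1/\rho}/C'_\rho$. If the index is finite, we thus have $d\leq(CC'_\rho n)^\rho$ for $\rho\geq3$ and $d\leq Cn^4$ for $\rho=2$. There are only finitely many integral lattices of bounded rank and determinant.
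\end{proof}

\begin{rem}
The exponent $\rho$ in this bound is optimal for $3\leq\rho\leq10$. Fix an even lattice $L_0$ of signature $(1,\rho-1)$. Every rescaling $L_0(k)$ is the N\'eron--Severi lattice of a K3 surface~\cite[Corollary~2.9]{Mo}, with $\nu=k/\mu(L_0)$ and $d=k^\rho|\det L_0|$. By Theorem~\ref{thm:B}(1), all automorphisms of $S^{[n]}$ are natural when $k<n\mu(L_0)/C$.
\end{rem}

\section{Examples}

\subsection{Picard number one}

Let $n=2$ and $\Pic(S)=\IZ H_0$ with $H_0^2=2t\geq4$, and suppose that $S^{[2]}$ carries the involution $\iota$ of \cite{BCNS}. It is shown there that $\iota^*\delta=2abH_0-(2a^2+1)\delta$, where $(a,b)$ is the minimal solution of $a^2-tb^2=-1$. The corresponding admissible vector is
$$
(a^2+1,\ abH_0,\ a^2).
$$
By Theorem~\ref{thm:A}, $S$ is identified with the moduli space of stable bundles with this Mukai vector. Here $\chi(E\otimes I_Z)=-1$, so $\iota(Z)$ is supported at the bundles having a non-zero section which vanishes on $Z$. For $t=2$ these bundles have rank two and $\iota$ is Beauville's involution. For $t=10$, where \cite{BCNS} points out the lack of a geometric construction, they have Mukai vector $(10,3H_0,9)$.

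\subsection{Picard number two}\label{ss:two}

Let $L$ have a basis $(e_1,e_2)$ with $e_1^2=2$, $e_2^2=-2$ and $e_1\cdot e_2=k\geq1$. Then $d=k^2+4$ and $L^\vee\cong L(1/d)$, so $\nu(S)=d/2$. The reflections in $e_1$ and $e_2$, together with $-1$, move any $x\in\IH(L_\IR)$ to the segment between $\IR e_1$ and $e_2^\perp$. On this segment $0\leq(e_1\cdot x)(e_2\cdot x)\leq k$. So \eqref{eq:height} fails when $m>9k/4$, and all automorphisms of $S^{[n]}$ are then natural. Since $\nu(S)>k^2/2$, the hypothesis $\rho\geq3$ cannot be removed from Theorem~\ref{thm:B}(2).

\end{document}
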